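\documentclass[oneside]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\asdim}{asdim}

\title{Ascending normal series and hyperfiniteness of generic Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a countable group has an ascending normal series, possibly transfinite, whose factors are locally of finite asymptotic dimension. We prove that the orbit equivalence relation of its generic Cantor action is hyperfinite, and in fact embeds continuously into $E_0$. This applies to all radical groups, to all amenable linear groups, and to iterated wreath products of hyperbolic groups. It includes the case of $\Z\wr\Z$, left open by Iyer and Shinko.
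\end{abstract}
\maketitle

Throughout, $\Gamma$ denotes a countable discrete group.

\section{Introduction}

An equivalence relation on a standard Borel space is \textbf{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. The basic example is the relation $E_0$ of eventual equality on $2^\N$, and a Borel equivalence relation with countable classes is hyperfinite exactly when it is Borel reducible to $E_0$ \cite{DJK94}. Weiss asked whether every Borel action of a countable amenable group has a hyperfinite orbit equivalence relation. This is known for abelian groups \cite{GJ15}, locally nilpotent groups \cite{SS24}, polycyclic groups \cite{CJMST23}, and groups of sufficiently slow growth \cite{GMRS26}. The last of these papers singles out wreath products, and $\Z\wr\Z$ in particular, as the next obstacle.

There is a Baire category version of the problem, which makes sense well beyond amenable groups. Let $\Act(\Gamma)\subseteq\Homeo(2^\N)^\Gamma$ be the Polish space of \textbf{Cantor actions} of $\Gamma$, that is, of actions of $\Gamma$ on $2^\N$ by homeomorphisms. Call an action hyperfinite if its orbit equivalence relation is. When $\Gamma$ is exact, a theorem of Suzuki implies that the generic Cantor action is hyperfinite almost everywhere with respect to every Borel probability measure (see the introduction of \cite{IS24}). Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV23} asked whether the measure can be dispensed with.

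\begin{qn}\label{question}
Does every countable exact group have a comeager set of hyperfinite Cantor actions?
\end{qn}

Iyer and Shinko \cite{IS24} gave a positive answer for groups which are \textbf{locally of finite asymptotic dimension}, meaning that every finitely generated subgroup has finite asymptotic dimension. Thornton \cite{Tho25} obtained a version for generic minimal actions. These proofs show that finitely generated subgroups generically act with finite Borel asymptotic dimension, so they say nothing about finitely generated groups of infinite asymptotic dimension. Iyer and Shinko point to $\Z\wr\Z$ as an open case.

We allow the group to be assembled from transfinitely many groups of the kind they consider.

\begin{defn}
An \textbf{ascending normal series} of $\Gamma$ is an increasing sequence $(N_\alpha)_{\alpha\le\lambda}$ of normal subgroups of $\Gamma$, where $\lambda$ is a countable ordinal, such that $N_0=1$, $N_\lambda=\Gamma$, and $N_\beta=\bigcup_{\alpha<\beta}N_\alpha$ for limit $\beta$. It is a \textbf{finite-dimensional series} if every factor $N_{\alpha+1}/N_\alpha$ is locally of finite asymptotic dimension.
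\end{defn}

A \textbf{continuous embedding} of a Cantor action into $E_0$ is a continuous injection $f:2^\N\to2^\N$ such that $x$ and $y$ lie in the same orbit iff $f(x)\mathrel{E_0}f(y)$.

\begin{thm}\label{main}
If $\Gamma$ has a finite-dimensional series, then the generic element of $\Act(\Gamma)$ embeds continuously into $E_0$. In particular, it is hyperfinite.
\end{thm}

The theorem of Iyer and Shinko is the hyperfiniteness statement for $\lambda=1$. No bound is imposed on the length of the series, and the factors themselves may have infinite asymptotic dimension. Recall that a group is \textbf{radical} if it has an ascending series with locally nilpotent factors. Solvable groups and hyperabelian groups are radical.

\begin{cor}\label{examples}
Let $\mathcal C$ be the smallest class of countable groups which contains
\begin{enumerate}[label=(\roman*)]
\item the radical groups,
\item the amenable linear groups over fields,
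\item the groups which are locally of finite asymptotic dimension,
\end{enumerate}
and is closed under subgroups, countable restricted direct products, restricted wreath products, and free products of two groups. Then the conclusion of Theorem \ref{main} holds for every group in $\mathcal C$.
\end{cor}

Whether continuous actions of amenable groups on zero-dimensional spaces embed continuously into $E_0$ is asked in \cite[Question 2.10]{KJ26}. Theorem \ref{main} gives a positive answer for the generic action of the groups above. We do not settle Question \ref{question} in full. For instance, our method does not reach the Grigorchuk group or arbitrary locally solvable groups.

Theorem \ref{main} does not follow by a formal induction on the series. Such an induction produces increasing unions of hyperfinite relations, and it is a well-known open problem whether these are hyperfinite. Moreover, genericity only provides colorings which look like colorings of a quotient group on a finite window, so we cannot simply pass to quotients. We deal with both points as follows.

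In Section \ref{sec:towers} we give a rule which selects points from a sequence of tilings. Its recursion is a form of the orthogonal marker method of Gao and Jackson \cite{GJ15}, as developed in \cite[Theorem 7.3]{CJMST23} and \cite[Theorem C]{GMRS26}. The additional features we need are that the rule reads only a finite window of each tiling, and that its output is eventually unchanged when finitely many levels are replaced. This lets every point of the Cantor space run the rule in its own coordinates. In Section \ref{sec:online} we turn the rule into an online procedure which removes one factor of the series and does not disturb specified pairs of points. Infinitely many such procedures can be composed, and this handles limit ordinals. Section \ref{sec:main} completes the proof.

\section{Background}

Let $G$ be a countable group. As in \cite{IS24}, the notation $S\Subset G$ means that $S$ is a finite symmetric subset of $G$ containing $1$. For such $S$, put
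\[
\rho_S(p,q)=\min\{k\in\N:pq^{-1}\in S^k\},
\]
with $\min\varnothing=\infty$. This is the path metric of a locally finite graph on $G$, and it is invariant under right multiplication.

A countable group $H$ has $\asdim(H)\le d$ if for every $S\Subset H$, there is a coloring $H\to\{0,\dots,d\}$ whose monochromatic components in the graph of $\rho_S$ have bounded size. Finite groups, finitely generated nilpotent groups and hyperbolic groups have finite asymptotic dimension, and this property passes to subgroups and finite products; see \cite{BD08}.

\begin{defn}
A \textbf{$d$-tiling} of a set $\Omega$ is a pair of maps $c:\Omega\to\{0,\dots,d\}$ and $z:\Omega\to\Omega$ with $z\circ z=z$ and $c\circ z=c$. The nonempty fibers of $z$ are the \textbf{tiles}. The tile containing $p$ has \textbf{color} $c(p)$ and \textbf{center} $z(p)$.
\end{defn}

\begin{lem}\label{tiling}
Let $H\le G$ satisfy $\asdim(H)\le d$, let $S\Subset H$, and let $k\ge1$. Then there are a $d$-tiling of $G$ and a finite set $D\subseteq H$ such that distinct tiles of the same color are at $\rho_S$-distance greater than $k$, and such that $pq^{-1}\in D$ whenever $p$ and $q$ lie in the same tile.
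\end{lem}

\begin{proof}
Apply the definition of asymptotic dimension to $S^k$, and copy the resulting coloring to each right coset of $H$ by right multiplication. Take as tiles the monochromatic components in the graph of $\rho_{S^k}$, and choose a center in each. If the tiles have size at most $b$, then $D=S^{kb}$ works.
\end{proof}

We use only one property of the generic action.

\begin{defn}
A Cantor action of $\Gamma$ is \textbf{rich} if for every function $\kappa$ from $\Gamma$ to a finite set $A$ and every finite $E\subseteq\Gamma$, there is a continuous $\ell:2^\N\to A$ with the following property: for every $y\in2^\N$, there is some $h\in\Gamma$ such that
\[
\ell(ey)=\kappa(eh)\quad\text{for all }e\in E.
\]
\end{defn}

Here $h$ can be chosen as a function of the pattern $(\ell(ey))_{e\in E}$, and hence as a continuous function of $y$.

\begin{prop}[Iyer--Shinko]\label{rich}
The rich actions are comeager in $\Act(\Gamma)$.
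\end{prop}

\begin{proof}
We may assume that $A\subseteq\N$ and $1\in E$. Let $\Pi$ be the finite set of all functions on $E$ of the form $e\mapsto\kappa(eh)$. In the terminology of \cite[Section 3]{IS24}, the set $\Pi$ is a locally checkable labelling problem, $\kappa$ is a $\Pi$-coloring of $\Gamma$, and we are asking for a continuous $\Pi$-coloring of the action. It is shown there that in this situation, the actions with such a coloring form a dense open set. Only countably many sets $\Pi$ arise.
\end{proof}

\section{Towers of tilings}\label{sec:towers}

No group appears in this section. Fix a sequence $(d_j)_{j\in\N}$ of natural numbers, and put
\[
K_j=2d_{j+1}+2.
\]
Given metrics $\rho_j$ on a set, write $B_j(A,r)$ for the set of points at $\rho_j$-distance at most $r$ from $A$.

\begin{defn}
A \textbf{tower} on a set $\Omega$ is a sequence $\cT=(\rho_j,c_j,z_j)_{j\in\N}$ of \textbf{levels}, where $\rho_j$ is the path metric of a locally finite graph on $\Omega$, not necessarily connected, and $(c_j,z_j)$ is a $d_j$-tiling of $\Omega$, whose tiles we call \textbf{$j$-tiles}, such that:
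\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} distinct $j$-tiles of the same color are at $\rho_j$-distance greater than $2K_j+1$;
\item\label{T2} for every $j$-tile $V$, the set $V^+=B_j(V,K_j+1)$ has $\rho_{j+1}$-diameter at most $1$.
\end{enumerate}
\end{defn}

Since $K_j\ge2$, condition \ref{T2} implies that
\begin{equation}\label{shrink}
\rho_j(p,q)\le3\implies\rho_{j+1}(p,q)\le1.
\end{equation}

\begin{defn}
Two towers on $\Omega$ \textbf{agree near $o\in\Omega$ at level $j$} if they have the same $\rho_j$ and the same $\rho_{j+1}$, and their maps $c_j$ and $z_j$ coincide on $B_{j+1}(o,2)$.
\end{defn}

\begin{thm}\label{selection}
To every tower $\cT$ on a set $\Omega$, every $o\in\Omega$ and every $n\in\N$, one can assign a point $\sigma_n(\cT,o)\in\Omega$ so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{Sa} The point $\sigma_n(\cT,o)$ depends only on $o$, on $d_0,\dots,d_n$, and on levels $0,\dots,n$ of $\cT$. The assignment commutes with transport along bijections.
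\item\label{Sb} If $\cT$ and $\cT'$ agree near $o$ at levels $0,\dots,n$, then $\sigma_n(\cT,o)=\sigma_n(\cT',o)$.
\item\label{Sc} If $\cT$ and $\cT'$ agree near $o$ at every level $j\ge m$, and $\rho_m(o,o')\le1$, then $\sigma_n(\cT,o)=\sigma_n(\cT',o')$ for all sufficiently large $n$.
\end{enumerate}
\end{thm}

To prove this, we enlarge each color class step by step, going down through the levels, so that the boundaries of different classes are kept apart.

An \textbf{index} is a pair $w=(n,i)$ with $n\in\N$ and $0\le i\le d_n$. Write $|w|=n$, and order the indices lexicographically. A set $A$ \textbf{straddles} a set $C$ if it meets both $C$ and the complement of $C$.

Given a tower, we define sets $C_w^j\subseteq\Omega$ for $j\le|w|$, by recursion on $w$ and then by downward recursion on $j$. For $w=(n,i)$, let $C_w^n=c_n^{-1}(i)$. For $j<|w|$ and a $j$-tile $V$, let
\[
r_w(V)=\min\bigl(K_j,\ \#\{v<w:|v|>j\text{ and $V^+$ straddles }C_v^{j+1}\}\bigr),
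\]
and put
\[
C_w^j=\bigcup\{B_j(V,r_w(V)):V\text{ is a $j$-tile meeting }C_w^{j+1}\}.
\]
The $j$-tiles cover $\Omega$, so by \ref{T2} we have $C_w^{j+1}\subseteq C_w^j\subseteq B_{j+1}(C_w^{j+1},1)$. Using \eqref{shrink}, induction on $j$ now gives
\begin{equation}\label{sandwich}
C_w^j\subseteq C_w^0\subseteq B_j(C_w^j,2)\qquad(j\le|w|).
\end{equation}

\begin{lem}\label{multiplicity}
If $A\subseteq\Omega$ has $\rho_j$-diameter at most $1$, then there are at most $2d_j+2$ indices $w$ with $|w|\ge j$ such that $A$ straddles $C_w^j$.
\end{lem}

\begin{proof}
It is enough to fix $n$ and count the indices with $|w|\le n$. We use downward induction on $j\le n$. There are $d_j+1$ indices with $|w|=j$, so we must show that at most $d_j+1$ indices with $j<|w|\le n$ occur.

Let $w$ be such an index, and take $p\in A\cap C_w^j$ and $q\in A\setminus C_w^j$. There is a $j$-tile $V$ meeting $C_w^{j+1}$ with
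\[
\rho_j(p,V)\le r_w(V)<\rho_j(q,V).
\]
Since $A$ has diameter at most $1$, it follows that $r_w(V)=\rho_j(A,V)$ and that $q\in V^+$. As $q\notin C_w^{j+1}$, the set $V^+$ straddles $C_w^{j+1}$.

By \ref{T2} and the inductive hypothesis, there are at most $K_j$ indices $v$ with $j<|v|\le n$ such that $V^+$ straddles $C_v^{j+1}$. Hence the numbers $r_v(V)$ are distinct for these $v$, and at most one of them equals $\rho_j(A,V)$. So $V$ determines $w$. Finally, every tile $V$ which arises is within distance $K_j$ of $A$. By \ref{T1}, these tiles have distinct colors, so there are at most $d_j+1$ of them.
\end{proof}

\begin{lem}\label{locality}
Suppose that two towers agree near $o$ at levels $m,\dots,n$. Then whenever $m\le j\le|w|\le n$, the set $C_w^j\cap B_j(o,3)$ is the same for both towers.
\end{lem}

\begin{proof}
We use downward induction on $j$. By \eqref{shrink}, we have $B_j(o,3)\subseteq B_{j+1}(o,1)$, which settles the case $|w|=j$.

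In either tower, call a $j$-tile $V$ relevant if $V^+$ meets $B_j(o,3)$. By \ref{T2}, a relevant tile satisfies $V^+\subseteq B_{j+1}(o,2)$. The two towers have the same relevant tiles. Indeed, if $V$ is relevant in one tower, choose $p\in V$ within $\rho_j$-distance $K_j+1$ of $B_j(o,3)$. The tile containing $p$ in the other tower is also relevant, so both tiles are equal to $\{q\in B_{j+1}(o,2):z_j(q)=z_j(p)\}$.

For $|w|>j$, the set $C_w^j\cap B_j(o,3)$ is determined by the relevant tiles $V$ and the sets $C_v^{j+1}\cap V^+$ with $v\le w$ and $|v|>j$. The latter are the same in both towers by the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
Let $i$ be least such that $o\in C_{(n,i)}^0$. By \eqref{sandwich}, such an $i$ exists, and there is some $p\in B_n(o,2)$ with $c_n(p)=i$. By \ref{T1}, all such $p$ lie in the same $n$-tile. Define $\sigma_n(\cT,o)=z_n(p)$.

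Part \ref{Sa} is clear from the construction. In part \ref{Sb}, both towers select the same $i$ by Lemma \ref{locality}, and their maps $c_n$ and $z_n$ coincide on $B_n(o,2)$.

For part \ref{Sc}, let $B=B_m(o,3)$. By Lemma \ref{locality}, the sets $C_w^m\cap B$ with $|w|\ge m$ are the same for $\cT$ and $\cT'$. The set $B$ is finite and connected in the graph of $\rho_m$. Applying Lemma \ref{multiplicity} to each of its edges, we see that $B$ straddles $C_w^m$ for only finitely many $w$. Consider any other $w$ with $|w|\ge m$. Since $B$ contains both $B_m(o,2)$ and $B_m(o',2)$, applying \eqref{sandwich} in each tower gives
\[
o\in C_w^0(\cT)\iff B\subseteq C_w^m\iff o'\in C_w^0(\cT').
\]
So for large $n$, the same color $i$ is selected for $(\cT,o)$ and $(\cT',o')$. Let $p\in B_n(o,2)$ and $p'\in B_n(o',2)$ be the corresponding points. Both lie in $B_n(o,3)$, where the two tilings at level $n$ coincide, and $\rho_n(p,p')\le5\le2K_n+1$. By \ref{T1}, they lie in the same $n$-tile of $\cT$, so the selected centers are equal.
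\end{proof}

\section{Online reductions}\label{sec:online}

In this section we work with a fixed rich action of $\Gamma$ on $X=2^\N$.

A \textbf{frame} is a continuous map $g:X\to\Gamma$. By compactness, every frame has finite range. An \textbf{arrow} is a pair $a=(\gamma,x)\in\Gamma\times X$, and we write
\[
g[a]=g(\gamma x)\,\gamma\,g(x)^{-1}.
\]
Thus $g[a]$ moves the point $g(x)x$ to the point $g(\gamma x)\gamma x$. Our aim is to find a sequence of frames such that for every arrow $a$, we eventually have $g_n[a]=1$.

\begin{defn}
Let $M\le N$ be normal subgroups of $\Gamma$, and let $P\subseteq\Gamma$ be finite. An \textbf{online reduction from $N$ to $M$ protecting $P$} is a map which sends each sequence of frames $(g_n)_{n\in\N}$ to a sequence of frames $(g'_n)_{n\in\N}$, such that the following hold for every arrow $a=(\gamma,x)$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} We have $g'_0=g_0$, and the frame $g'_n$ depends only on the frames $g_0,\dots,g_n$.
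\item\label{O2} If $g_n[a]\in N$ for all large $n$, then $g'_n[a]\in M$ for all large $n$.
\item\label{O3} If $\gamma\in P$, $g_0[a]\in M$ and $g_1[a],\dots,g_n[a]\in N$, then $g'_n[a]\in M$.
\end{enumerate}
We write $N\leadsto M$ if such a reduction exists for every finite $P$.
\end{defn}

The identity map shows that $N\leadsto N$. Composing reductions shows that $\leadsto$ is transitive.

Before reducing a sequence of frames, we put it in a normal form. Given a normal subgroup $N$, fix a section $s:\Gamma/N\to\Gamma$ of the quotient map. The \textbf{$N$-normalization} of $(g_n)_n$ is the sequence of frames defined by $g_0^*=g_0$ and
\[
g_{n+1}^*(x)=s\bigl(g_{n+1}(x)g_n^*(x)^{-1}N\bigr)\,g_n^*(x).
\]
The frame $g_n^*$ depends only on $g_0,\dots,g_n$, and it is equal to $g_n$ modulo $N$.

\begin{lem}\label{normal}
Let $a=(\gamma,x)$, and suppose that $g_j[a]\in N$ for all $j$ in an interval $I\subseteq\N$. Then $g_j^*(x)^{-1}g_j^*(\gamma x)$ is the same for all $j\in I$, and the elements $g_j^*[a]$ with $j\in I$ lie in $N$ and are conjugate in $\Gamma$.
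\end{lem}

\begin{proof}
For $j\in I$, we have $g_j(\gamma x)=g_j(x)\gamma^{-1}$ modulo $N$. So if $j,j+1\in I$, then $g_{j+1}(\gamma x)g_j^*(\gamma x)^{-1}$ and $g_{j+1}(x)g_j^*(x)^{-1}$ are equal modulo $N$. Hence a single $\delta\in\Gamma$ satisfies both $g_{j+1}^*(x)=\delta g_j^*(x)$ and $g_{j+1}^*(\gamma x)=\delta g_j^*(\gamma x)$. The claims follow.
\end{proof}

We first remove a single factor.

\begin{prop}\label{successor}
Let $M\le N$ be normal subgroups of $\Gamma$ such that $N/M$ is locally of finite asymptotic dimension. Then $N\leadsto M$.
\end{prop}

\begin{proof}
Let $G=\Gamma/M$, and write $\gamma\mapsto\bar\gamma$ for the quotient map. Given $P$, fix finite sets $P\subseteq P_0\subseteq P_1\subseteq\cdots$ with union $\Gamma$. Let $(g_n)_n$ be a sequence of frames. Passing to the $N$-normalization does not affect the hypotheses of \ref{O2} and \ref{O3} and is compatible with \ref{O1}, so we do this and drop the stars.

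\medskip\noindent\emph{Step 1: tilings of $G$.}
Consider the finite sets
\[
U_j=N\cap\{g_j[(\gamma,x)]:\gamma\in P_j,\ x\in X\},\qquad
\Delta_j=\{g_{j+1}(x)g_j(x)^{-1}:x\in X\}.
\]
Let $H_0$ be the group generated by $\bar U_0$, and let $H_{j+1}$ be generated by $\bar U_{j+1}$ together with the groups $\bar\delta H_j\bar\delta^{-1}$ for $\delta\in\Delta_j$. These are finitely generated subgroups of $N/M$, so $d_j=\asdim(H_j)$ is finite. Put $K_j=2d_{j+1}+2$.

Choose $S_0\Subset H_0$ containing $\bar U_0$. Given $S_j\Subset H_j$, apply Lemma \ref{tiling} with $k=2K_j+1$ to get a $d_j$-tiling $(c_j,z_j)$ of $G$ and a finite set $D_j\subseteq H_j$. Then choose $S_{j+1}\Subset H_{j+1}$ containing $\bar U_{j+1}$ such that
\begin{equation}\label{growth}
\bar\delta\,S_j^{K_j+1}D_jS_j^{K_j+1}\,\bar\delta^{-1}\subseteq S_{j+1}\qquad(\delta\in\Delta_j).
\end{equation}

Encode the $j$-th tiling by the function $\kappa_j(p)=(c_j(p),z_j(p)p^{-1})$ on $G$, which has finite range. Choose a finite $F_j\subseteq\Gamma$ with
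\begin{equation}\label{window}
\bar\delta^{-1}S_{j+1}^2\bar\delta\subseteq\bar F_j\qquad(\delta\in\Delta_j).
\end{equation}
By richness, there are a continuous function $\ell_j$ on $X$ and a continuous $h_j:X\to G$ such that
\begin{equation}\label{labels}
\ell_j(ey)=\kappa_j(\bar e\,h_j(y))\qquad(y\in X,\ e\in F_j\cup F_jU_j).
\end{equation}
The requirements on $c_j,z_j,S_{j+1},F_j,\ell_j,h_j$ involve only the frames $g_0,\dots,g_{j+1}$ and the earlier choices. We make these choices as functions of those frames.

\medskip\noindent\emph{Step 2: the tower of a point.}
For $x\in X$, write $b_j^x=\overline{g_j(x)}$, and define a bijection of $G$ by
\[
\varphi_j^x(p)=b_j^x\,p\,(b_j^x)^{-1}\,h_j(g_j(x)x).
\]
Let $(\rho_j^x,c_j^x,z_j^x)$ be the pullback of $(\rho_{S_j},c_j,z_j)$ along $\varphi_j^x$. Explicitly, $\rho_j^x$ is the metric associated to $(b_j^x)^{-1}S_jb_j^x$, and
\begin{equation}\label{decode}
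\kappa_j(\varphi_j^x(p))=(i,t)\implies c_j^x(p)=i\ \text{ and }\ z_j^x(p)=(b_j^x)^{-1}\,t\,b_j^x\,p.
\end{equation}
Then $\cT^x=(\rho_j^x,c_j^x,z_j^x)_j$ is a tower on $G$. Indeed, \ref{T1} holds by the choice of the tilings, and \ref{T2} follows from \eqref{growth} with $\delta=g_{j+1}(x)g_j(x)^{-1}$.

Set $g'_0=g_0$. Using a fixed section of $\Gamma\to G$, define $g'_{n+1}$ by
\[
\overline{g'_{n+1}(x)}=b_n^x\,\sigma_n(\cT^x,1).
\]
Levels $0,\dots,n$ of $\cT^x$ are determined by the elements $g_j(x)$ and $h_j(g_j(x)x)$ for $j\le n$, which are locally constant in $x$. So by Theorem \ref{selection}\ref{Sa}, the map $g'_{n+1}$ is a frame, and \ref{O1} holds.

\medskip\noindent\emph{Step 3: comparing the two ends of an arrow.}
Let $a=(\gamma,x)$ and $x'=\gamma x$. Suppose that $\gamma\in P_m$, and that $g_j[a]\in N$ for all $j$ in an interval $I$ with least element $m$. By Lemma \ref{normal}, the bijection of $G$ given by
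\[
\theta(p)=(b_j^x)^{-1}\,b_j^{x'}\,p\,\bar\gamma
\]
is the same for all $j\in I$. For each $j\in I$, it is an isometry from $\rho_j^{x'}$ to $\rho_j^x$. Put
\[
o=\theta(1)=(b_m^x)^{-1}\,\overline{g_m[a]}\,b_m^x.
\]
Since $g_m[a]\in U_m$, we have $\rho_m^x(o,1)\le1$. If $g_m[a]\in M$, then $o=1$.

We claim that whenever $j,j+1\in I$, the towers $\theta(\cT^{x'})$ and $\cT^x$ agree near $o$ at level $j$. The metrics agree, so it remains to compare the tilings. Let $p\in G$ satisfy $\rho_{j+1}^{x'}(p,1)\le2$. By \eqref{window}, there is some $f\in F_j$ with $\bar f=b_j^{x'}p(b_j^{x'})^{-1}$. Let $u=g_j[a]\in U_j$ and $y=g_j(x)x$, so that $g_j(x')x'=uy$. Then
\[
\varphi_j^{x'}(p)=\bar f\,h_j(uy)\qquad\text{and}\qquad\varphi_j^x(\theta(p))=\bar f\,\bar u\,h_j(y).
\]
By \eqref{labels}, the function $\kappa_j$ takes the value $\ell_j(fuy)$ at both of these points. By \eqref{decode}, it follows that $c_j^x(\theta(p))=c_j^{x'}(p)$ and $z_j^x(\theta(p))=\theta(z_j^{x'}(p))$. This proves the claim.

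Next, for $n\in I$, the definitions of $\theta$ and $g'_{n+1}$ give
\begin{equation}\label{conclude}
\theta(\sigma_n(\cT^{x'},1))=\sigma_n(\cT^x,1)\implies g'_{n+1}[a]\in M.
\end{equation}
To verify \ref{O2}, take $I=[m,\infty)$ with $m$ large. By the claim and parts \ref{Sa} and \ref{Sc} of Theorem \ref{selection}, the hypothesis of \eqref{conclude} holds for all large $n$. Condition \ref{O3} is trivial at time $0$. To verify it at time $n+1$, take $I=[0,n+1]$. Then $o=1$, so the hypothesis of \eqref{conclude} holds by the claim and parts \ref{Sa} and \ref{Sb} of Theorem \ref{selection}.
\end{proof}

For limit stages, we compose infinitely many reductions, starting the $k$-th one at time $k$. By \ref{O1} this composition makes sense, and by \ref{O3} only finitely many of the reductions can delay a given arrow.

\begin{prop}\label{limit}
Let $L_0\le L_1\le\cdots$ be normal subgroups of $\Gamma$ with union $N$. If $L_{k+1}\leadsto L_k$ for every $k$, then $N\leadsto L_0$.
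\end{prop}

\begin{proof}
Given $P$, fix finite sets $P\subseteq P_0\subseteq P_1\subseteq\cdots$ with union $\Gamma$. Let $T_k$ be an online reduction from $L_{k+1}$ to $L_k$ protecting $P_k$. Let $(g_n)_n$ be a sequence of frames, with $N$-normalization $(g_n^*)_n$. Define frames $f_n^k$ for $k,n\in\N$ by
\[
f_n^k=g_n^*\quad\text{for }n\le k,\qquad\qquad
(f_n^k)_{n\ge k}=T_k\bigl((f_n^{k+1})_{n\ge k}\bigr).
\]
By \ref{O1}, the two clauses agree when $n=k$, and for $n>k$ the frame $f_n^k$ is determined by $f_k^{k+1},\dots,f_n^{k+1}$. So this is a valid definition by recursion on $n-k$, and $f_n^k$ depends only on $g_0,\dots,g_n$. The output of our reduction is $g'_n=f_n^0$, which satisfies \ref{O1}.

Fix an arrow $a=(\gamma,x)$. We claim that for all $k\le n$,
\begin{equation}\label{protect}
\begin{gathered}
\text{if $\gamma\in P_k$ and $g_i^*[a]\in L_k$ for all $i\in[k,n]$,}\\
\text{then $f_i^k[a]\in L_k$ for all $i\in[k,n]$.}
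\end{gathered}
\end{equation}
We use induction on $n-k$. The case $n=k$ is immediate. If $n>k$, then the hypothesis also holds with $k+1$ in place of $k$, so $f_i^{k+1}[a]\in L_{k+1}$ for $i\in[k+1,n]$. In addition, $f_k^{k+1}[a]=g_k^*[a]\in L_k$. Condition \ref{O3} for $T_k$ now gives the conclusion.

Under the hypotheses of \ref{O3}, Lemma \ref{normal} shows that $g_0^*[a],\dots,g_n^*[a]$ are conjugate to $g_0[a]$, and hence lie in $L_0$. So \ref{O3} follows from \eqref{protect} with $k=0$.

Finally, suppose that $g_n[a]\in N$ for all $n\ge m$. Choose $k\ge m$ such that $\gamma\in P_k$ and $g_m^*[a]\in L_k$. Since $L_k$ is normal, Lemma \ref{normal} gives $g_n^*[a]\in L_k$ for all $n\ge m$. By \eqref{protect}, we have $f_n^k[a]\in L_k$ for all $n\ge k$. Applying \ref{O2} to $T_{k-1},\dots,T_0$ in turn, we get $f_n^0[a]\in L_0$ for all large $n$. This proves \ref{O2}.
\end{proof}

\section{Normal series and hyperfiniteness}\label{sec:main}

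By Proposition \ref{rich}, the following implies Theorem \ref{main}.

\begin{thm}\label{rich-main}
Suppose that $\Gamma$ has a finite-dimensional series, and fix a rich action of $\Gamma$ on $X=2^\N$. Then there is a sequence of frames $(g_n)_n$ such that for every arrow $a$, we have $g_n[a]=1$ for all large $n$. Consequently, the action is free, is hyperfinite, and embeds continuously into $E_0$.
\end{thm}

\begin{proof}
Let $(N_\alpha)_{\alpha\le\lambda}$ be a finite-dimensional series. We show by induction on $\beta\le\lambda$ that $N_\beta\leadsto N_\alpha$ for all $\alpha<\beta$. For successor $\beta$, this follows from Proposition \ref{successor} and transitivity. For limit $\beta$, choose ordinals $\alpha=\alpha_0<\alpha_1<\cdots$ with supremum $\beta$, and apply Proposition \ref{limit} with $L_k=N_{\alpha_k}$. Thus $\Gamma\leadsto1$. Applying a reduction from $\Gamma$ to $1$ to any sequence of frames gives the desired sequence $(g_n)_n$.

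If $\gamma x=x$, then $g_n[(\gamma,x)]$ is conjugate to $\gamma$, so the action is free. Put $r_n(x)=g_n(x)x$, and define
\[
x\mathrel{R_m}y\iff r_n(x)=r_n(y)\text{ for all }n\ge m.
\]
These are increasing closed equivalence relations. Their classes are finite because $g_m$ has finite range, and their union is the orbit equivalence relation. So the action is hyperfinite.

The embedding comes from a standard coding (compare \cite{GJ15} and \cite[Theorem 2.23]{KJ26}). Let $g_{-1}$ be the constant frame $1$, so that $r_{-1}(x)=x$, and let $\delta_n(x)=g_n(x)g_{n-1}(x)^{-1}$. The set
\[
W_n=\{g_m(x)g_n(x)^{-1}:x\in X,\ -1\le m<n\}
\]
is finite. So by uniform continuity, there is some $k_n$ such that for every $\eta\in W_n$, the first $k_n$ bits of a point $y$ determine the first $n$ bits of $\eta y$. Define
\[
e_n(x)=\bigl(\delta_n(x),\ r_n(x){\upharpoonright}k_n\bigr).
\]
Each $e_n$ is continuous with finite range.

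If $y=\gamma x$, then $g_n(y)=g_n(x)\gamma^{-1}$ for all large $n$, so $e_n(x)=e_n(y)$ for all large $n$. Conversely, suppose that $e_n(x)=e_n(y)$ for all $n>m$, where $m\ge-1$. For $n>m$, the element $\eta=(\delta_n(x)\cdots\delta_{m+1}(x))^{-1}$ of $W_n$ satisfies $r_m(x)=\eta r_n(x)$ and $r_m(y)=\eta r_n(y)$. So $r_m(x)$ and $r_m(y)$ have the same first $n$ bits. As $n$ is arbitrary, they are equal. Hence $x$ and $y$ lie in the same orbit, and $x=y$ if $m=-1$. Coding the values of each $e_n$ by binary strings of a fixed positive length and concatenating, we obtain a continuous embedding into $E_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
We check that every group in $\mathcal C$ has a finite-dimensional series.

A radical group is the union of its upper Hirsch--Plotkin series, whose terms are characteristic and whose factors are locally nilpotent (see \cite[Chapter 12]{Rob96}). By the Tits alternative \cite{Tit72}, an amenable linear group has a solvable normal subgroup with locally finite quotient. The derived series of this subgroup, followed by the whole group, is a finite-dimensional series. For a group which is locally of finite asymptotic dimension, use the series of length one.

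Now let $A$ and $B$ have finite-dimensional series $(A_\alpha)$ and $(B_\beta)$. For a subgroup $H\le A$, the factors of $(H\cap A_\alpha)$ embed into those of $(A_\alpha)$. For a countable restricted direct product, concatenate the series of the summands. For a restricted wreath product $A\wr B$, use the normal subgroups $\bigoplus_BA_\alpha$, followed by the preimages of the $B_\beta$. This works because a finitely generated subgroup of $\bigoplus_B(A_{\alpha+1}/A_\alpha)$ lies in a finite product of finitely generated subgroups of $A_{\alpha+1}/A_\alpha$. For $A*B$, use the kernel of $A*B\to A\times B$, which is free, followed by the preimage of a series of $A\times B$.
\end{proof}

\begin{rmk}
The conclusions of Theorem \ref{rich-main} pass to closed invariant subsets. Taking a minimal one, we see that every infinite group with a finite-dimensional series has a free minimal Cantor action which embeds continuously into $E_0$.
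\end{rmk}

\end{document}
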